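\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[numbers]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Largest Finite Groups of Given Worst-Case Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The diameter of a finite group $G$ is the largest diameter of any of its connected Cayley graphs. Ab\'ert and Babai constructed groups of diameter $O(\log|G|)$. Bayasgalan showed that the smallest possible order of magnitude is $\log|G|/\log\log|G|$, and asked for the optimal constant. We show that the constant is $1$. Much more precisely, we prove that the largest order of a group of diameter at most $r$ is $r!\,(2/\log\varphi+o(1))^r$, where $\varphi$ is the golden ratio. This determines the first three terms in the asymptotics of the smallest diameter. The bound is attained by random $2$-groups of class at most three, and we also give explicit metabelian groups which attain the leading constant.
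\end{abstract}

\section{Introduction} \label{sec:intro}

Let $G$ be a finite group with generating set $X$. Write $\diam(G,X)$ for the least $r$ such that every element of $G$ is a product of at most $r$ elements of $X\cup X^{-1}$. The diameter of the group, $\diam(G)$, is the maximum of $\diam(G,X)$ over all generating sets. Most work on this quantity asks how large it can be. For example, Babai's conjecture \citep{babai1992diameter} predicts a polylogarithmic bound for non-abelian simple groups, and Eberhard, Maini, Sabatini and Tracey \citep{eberhard2026diameter} bound the diameter of an arbitrary finite group in terms of its composition factors and the exponents of its abelian normal sections. This paper is about how small the diameter can be. The difficulty here is that a group has many generating sets, and every one of them must be efficient.

To state the problem formally, define
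$$
F(r):=\max\{|G| : \diam(G)\le r\},\qquad D(x):=\min\{\diam(G) : |G|\ge x\}.
$$
We write $d(G)$ for the least number of generators of $G$, and $\log$ for the natural logarithm. Answering a question of Lubotzky, Ab\'ert and Babai \citep{abert2007finite} proved the following.

\begin{theorem}[Ab\'ert and Babai '07] \label{thm:AB}
There is an infinite family of finite groups with $d(G)=2$ and $\diam(G)=O(\log|G|)$.
\end{theorem}

Counting words shows that this is best possible when $d(G)$ is bounded. Bayasgalan \citep{bayasgalan2026finite} found the right order of magnitude without that restriction.

\begin{theorem}[Bayasgalan '26] \label{thm:Bay}
The following hold.
\begin{enumerate}[(i)]
\item If $\log\log|G|\ge3$, then $\diam(G)\ge \log|G|/\log\log|G|$.
\item For each prime $p$ there is a constant $C_p$ such that, for large $d$, the free $d$-generated $p$-group $G$ of Frattini class two satisfies $\diam(G)\le C_p\log|G|/\log\log|G|$.
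\end{enumerate}
\end{theorem}

For $p=2$ the estimates in that paper give the constant $48+o(1)$ in (ii), and altogether they show that $r^{(1/48-o(1))r}\le F(r)\le(2r+1)^r$. The paper ends by asking for the asymptotically optimal constant in (i).

We answer this question by determining $F(r)$ up to a factor $e^{o(r)}$. Let $\varphi=(1+\sqrt5)/2$ and
$$
\kappa:=\frac{2}{\log\varphi}=4.156\ldots.
$$

\begin{theorem} \label{thm:main}
As $r\to\infty$,
$$
F(r)=r!\,(\kappa+o(1))^r.
$$
The upper bound $F(r)\le r!\,\kappa^r$ holds for all large $r$. The lower bound is attained by $2$-groups of exponent $4$ and nilpotency class at most $3$.
\end{theorem}

Inverting this gives the optimal constant, together with two further terms.

\begin{theorem} \label{thm:inverse}
As $x\to\infty$,
$$
D(x)=\frac{\log x}{\log\log x-\log\log\log x+\log(\kappa/e)+o(1)}.
$$
In particular, the asymptotically optimal constant in Theorem \ref{thm:Bay}(i) is $1$.
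\end{theorem}

The groups in Theorem \ref{thm:main} are random. For the leading constant alone there are simple explicit examples.

\begin{theorem} \label{thm:explicit}
Let $q=2^s\ge4$ and $G=\F_q^d\rtimes\F_q^\times$, with $\F_q^\times$ acting by scalars. Then
$$
\diam(G)\le d+2q(s^2+1).
$$
If $d\to\infty$ and $q$ has order $d/\log^4d$, then $\diam(G)\sim\log|G|/\log\log|G|$.
\end{theorem}

\section{Proofs} \label{sec:proofs}

We prove the upper and lower bounds of Theorem \ref{thm:main} in turn, and then Theorems \ref{thm:inverse} and \ref{thm:explicit}. A \emph{word} is a string of letters $x_i^{\pm1}$, not necessarily reduced. We call $i$ the \emph{index} of $x_i^{\pm1}$. Throughout, put
$$
\tau:=1/\kappa,\qquad \rho:=2\tau\coth2\tau=\sqrt5\log\varphi=1.076\ldots.
$$
Note that $e^{2\tau}=\varphi$, $e^{2\tau}-1=1/\varphi$ and $\sinh2\tau=1/2$.

\subsection{Upper Bound}

The constant has a simple source. Suppose that $G$ has $d$ generators and maps onto $C_2^d$. Then a fraction $2^{-d}$ of its elements can only be written using every index an odd number of times. Such words have exponential generating function $(\sinh2t)^d$, and $\tau$ is the value of $t$ at which $\sinh 2t=1/2$. We must show that no other group does better.

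We use four known facts. Facts (B)--(D) rest on the classification of finite simple groups. If $L$ has a unique minimal normal subgroup $A$, let $L_j$ be the group of $j$-tuples of elements of $L$ that are all congruent modulo $A$.

\begin{enumerate}[(A)]
\item If $d(G)\le d$, then every generating $d$-tuple of a quotient of $G$ lifts to a generating $d$-tuple of $G$ (Gasch\"utz \citep{gaschutz1955problem}).
\item If $d(Q)\ge3$ and every proper quotient of $Q$ needs fewer generators than $Q$, then $Q\cong L_j$ for some $j$ and some $L$ whose unique minimal normal subgroup $A$ is non-abelian or complemented (Dalla Volta and Lucchini \citep[Theorem 1.4]{dallavolta1998finite}).
\item Suppose that $A$ is non-abelian, and that the quotient of $L_j$ by a minimal normal subgroup is generated by $n\ge2$ elements. If $\lceil 8/5+\log_{|A|}j\rceil\le n$, then $d(L_j)\le n$ (Lucchini and Thakkar \citep[Proposition 6]{lucchini2023minimum}).
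\item If $A$ is a finite faithful irreducible module for a finite group $H$, then $|H^1(H,A)|<|A|$ (Aschbacher and Guralnick \citep{aschbacher1984applications}).
\end{enumerate}

\begin{lemma} \label{lem:quotient}
Let $d=d(G)$ be sufficiently large, and suppose that $|G|\le(2d+1)^{2d}$. Put $d'=d-\lceil3\log_2d\rceil$. Then either $G$ maps onto $C_2^d$, or $G$ maps onto $M^{d'}\rtimes H$, where $d(H)\le d-d'$ and $M$ is an $H$-module generated by one element, with $|M|\ge3$.
\end{lemma}

\begin{proof}
Let $Q$ be a smallest quotient of $G$ with $d(Q)=d$, and write $Q\cong L_j$ as in (B). If $A$ is non-abelian, then (C) with $n=d-1$ gives $j>2^{d-3}$. This is impossible, since $2^j\le|G|$. Hence $Q=A^j\rtimes H$, where $A$ is a faithful irreducible $H$-module. Let $E$ be the field $\operatorname{End}_H(A)$ and let $n=\dim_EA$.

We claim that $j>n(d-3)$. This follows from the standard cocycle count, which we include. Choose generators $h_1,\dots,h_{d-1}$ of $H$. Evaluation at these elements embeds the cocycle space $Z^1(H,A)$ in $A^{d-1}$, and by (D) its $E$-dimension is less than $2n$. If $j\le n(d-3)$, choose $j$ vectors in $A^{d-1}$ that are $E$-independent modulo $Z^1(H,A)$. They define lifts of $h_1,\dots,h_{d-1}$ to $Q$, and these generate a proper subgroup $Q_0$ because $d(Q)=d$. The proper submodule $Q_0\cap A^j$ is killed by some non-zero $E$-linear combination $A^j\to A$ of the coordinates. The image of $Q_0$ in $A\rtimes H$ is then a complement to $A$. So the same combination of our vectors is a cocycle, which is a contradiction.

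Let $M=A^n$. By the claim, $Q$ maps onto $M^{d-3}\rtimes H$. An $E$-basis of $A$, regarded as an element of $M$, generates $M$ by the density theorem, and has trivial stabiliser in $H$. Hence $|H|\le|M|\le|G|^{1/(d-3)}\le d^3$, and so $d(H)\le3\log_2d$. Finally, if $|M|=2$ then $H=1$ and $Q=C_2^d$.
\end{proof}

Now let $\diam(G)\le r$ with $r$ large, and let $d=d(G)$. Counting words gives $|G|\le(2d+1)^r$. If $d\le r/2$, then $|G|\le(r+1)^r\le e^rr!\le r!\,\kappa^r$. Otherwise Lemma \ref{lem:quotient} applies.

Since $\tau<1$, we have $\tau^\ell/\ell!\ge\tau^r/r!$ for $\ell\le r$. Therefore a family of words with exponential generating function $f(t)$ has at most $r!\,\kappa^rf(\tau)$ members of length at most $r$.

If $G$ maps onto $C_2^d$, use (A) to lift the standard basis to a generating set. A word for an element above $(1,\dots,1)$ uses each index an odd number of times. Hence
$$
2^{-d}|G|\le r!\,\kappa^r(\sinh2\tau)^d=2^{-d}\,r!\,\kappa^r .
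$$

In the other case, generate $M^{d'}\rtimes H$ by one element from each copy of $M$ and $d-d'$ elements of $H$, and lift this tuple by (A). At least $(2/3)^{d'}|G|$ elements have non-zero image in all $d'$ coordinates. A word for such an element uses each of the first $d'$ indices. Hence
$$
|G|\le(3/2)^{d'}\,r!\,\kappa^r\,(e^{2\tau}-1)^{d'}e^{2\tau(d-d')}
=r!\,\kappa^r\Bigl(\frac{3}{2\varphi}\Bigr)^{d'}\varphi^{d-d'}.
$$
As $3/(2\varphi)<1$ and $d-d'=O(\log d)$, this is at most $r!\,\kappa^r$. This proves the upper bound.

\subsection{Lower Bound}

To match the upper bound we need a group with a quotient $C_2^d$ in which the words of length about $\rho d$ cover every coset of the kernel with very little waste. Put
$$
T:=2^{-d}\Bigl(\frac{\kappa\rho d}{e}\Bigr)^{\rho d}.
$$
Up to a factor $2^{o(d)}$, this is the number of such words available for the worst coset. We construct a group in which nearly all of the words have different values, and take a random quotient whose cosets have size a little below $T$. The construction goes beyond class two so that the signs of repeated letters affect the value.

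There will be $2^{O(d^2)}$ essentially different generating sets, and we need failure probabilities small enough for a union bound over all of them. We get these in two stages. First we grow a ball while keeping a few generators in reserve, and show that it covers nearly everything. Then we take one more step, using fresh randomness attached to the reserved generators. Davidson and Ganesh \citep{davidson2015maximal} used a two-stage exposure of this kind to bound worst-case Steiner trees. Building extremal $p$-groups from random bilinear maps is an established method; see Eberhard and Sabatini \citep{eberhard2025probabilistic}.

\medskip\noindent\textbf{Parameters.}
Fix $0<\eta<1$. Let $C_0$ be the absolute constant in Lemma \ref{lem:words} below. Fix an integer $C\ge\max(12,\,2C_0/\eta^2)$, and then an integer $n\ge2$ so large that
\begin{equation} \label{eq:n}
4\,(2/n!)^{1/(2n)}\le 2^{-2C-4C/\eta-2}.
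\end{equation}
We let $d\to\infty$. Implied constants may depend on $\eta$, $C$ and $n$, and w.h.p.\ means with probability tending to $1$. Put
\begin{gather*}
k=Cd,\qquad q=2^k,\qquad B=\lceil d^{2/3}\rceil,\qquad K=\lceil4k/\eta\rceil,\\
m=\lfloor\log_2T-2k-4\eta d\rfloor=O(d\log d).
\end{gather*}

\medskip\noindent\textbf{The group.}
Let $V=\F_2^d$, $Y=\F_q^2$, $\widetilde Z=(V\otimes V)\oplus\F_q$ and $Z=\F_2^m$. Choose independent, uniformly random $\F_2$-linear maps
$$
a,b,c:V\to\F_q,\qquad L:\widetilde Z\to Z.
$$
Let $\widetilde G$ be the set $V\times Y\times\widetilde Z$, in which the product of $(v,y,z)$ and $(v',y',z')$ has coordinates
\begin{gather*}
v+v',\qquad y+y'+\bigl(a(v)b(v'),\,b(v)c(v')\bigr),\\
z+z'+\bigl(v\otimes v',\ a(v)y_2'+y_1c(v')\bigr).
\end{gather*}
This is a group. Indeed, the $\F_q$-coordinates multiply as the entries of a $4\times4$ unitriangular matrix with superdiagonal $a(v),b(v),c(v)$, and $v\otimes v'$ is bilinear. Let $G$ be the set $V\times Y\times Z$ with the same product, except that $L$ is applied to the last bracket. Then $(v,y,z)\mapsto(v,y,Lz)$ is a homomorphism $\widetilde G\to G$.

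The elements with $v=0$ form elementary abelian normal subgroups $\widetilde N=Y\oplus\widetilde Z$ and $N=Y\oplus Z$, and $\widetilde Z$, $Z$ are central. If $g\in\widetilde G$ has $V$-coordinate $u$, then
\begin{equation} \label{eq:conj}
g\,(0,y,z)\,g^{-1}=\bigl(0,\ y,\ z+(0,\,a(u)y_2+y_1c(u))\bigr).
\end{equation}
Thus $[N,G]\le Z$, and $G$ has class at most $3$ and exponent dividing $4$. The characters of $N$ are
$$
\psi_{\lambda,\mu}(y,z)=\chi(\lambda_1y_1+\lambda_2y_2)\,(-1)^{\mu\cdot z},\qquad\lambda\in\F_q^2,\ \mu\in\F_2^m,
$$
where $\chi(x)=(-1)^{\Tr x}$. Conjugating a character by an element of $G$ does not change $\mu$.

A \emph{frame} is a tuple $x_i=(v_i,y^{(i)},0)$, $1\le i\le d$, in which the $v_i$ form a basis of $V$. We regard it as a tuple in either group. There are at most $2^{d(d+2k)}$ frames, and the set of frames is not random. Given a frame, write $a_i=a(v_i)$, and similarly $b_i$, $c_i$. The commutator $[x_i,x_j]\in\widetilde N$ has tensor coordinate $v_i\otimes v_j+v_j\otimes v_i$, and
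\begin{equation} \label{eq:M}
M_\lambda(i,j):=\psi_{\lambda,0}([x_i,x_j])=\chi\bigl(\lambda_1(a_ib_j+a_jb_i)+\lambda_2(b_ic_j+b_jc_i)\bigr).
\end{equation}
We call $[x_i,x_j]$ and $[[x_i,x_j],x_l]$ the \emph{short commutators}. They are words of length at most $10$.

\begin{lemma} \label{lem:generic}
W.h.p.\ the following hold.
\begin{enumerate}[(i)]
\item $a(u)c(v)+a(v)c(u)\ne0$ for all linearly independent $u,v\in V$.
\item For every frame, the short commutators generate $N$, and those of the form $[[x_i,x_j],x_l]$ generate $[N,G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of at most $4^d$ pairs, (i) fails with probability at most $2/q$. So assume (i).

We show that $N=[G,G]$ w.h.p. Fix a non-trivial $\psi=\psi_{\lambda,\mu}$. If $\mu\ne0$, fix any frame and condition on $a,b,c$ and $L|_{\F_q}$. The signs $\psi([x_i,x_j])$, $i<j$, are then independent and uniform.

If $\mu=0$, condition on $a$ and $c$. By (i), the kernel of $\alpha=\lambda_1a+\lambda_2c$ has dimension at most $1$. Choose a frame with $\alpha(v_1),\dots,\alpha(v_{d-1})$ independent over $\F_2$. The bits $\Tr(\alpha(v_i)b_j)$, $i,j<d$, are independent and uniform. By \eqref{eq:M}, so are the signs $\psi([x_i,x_j])$, $i<j<d$.

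In both cases $\psi$ is trivial on $[G,G]$ with probability at most $2^{-\binom{d-1}2}$. There are only $2^{o(d^2)}$ characters, so $N=[G,G]$ w.h.p. In a $2$-group the commutator subgroup lies in the Frattini subgroup, so every frame generates $G$. Since $G$ has class at most $3$, (ii) follows.
\end{proof}

\medskip\noindent\textbf{The words.}
Let $R,S\subset[d]$ be disjoint sets of size $B$. The indices in $R$ are the reserve, and the indices $s_1<\dots<s_B$ in $S$ will be markers. Let $I=[d]\setminus(R\cup S)$. We use words
\begin{equation} \label{eq:word}
w=w_1\,x_{s_1}\,w_2\,x_{s_2}\cdots w_B\,x_{s_B},
\end{equation}
in which the \emph{blocks} $w_t$ are words with indices in $I$. Write $\nu_i$ for the number of occurrences of the index $i\in I$.

\begin{lemma} \label{lem:words}
There is an absolute constant $C_0$ with the following property. For all $R,S$ and $p\in\F_2^I$, there are an integer $\ell=\rho d+O(d^{2/3})$ and a family $\cW=\cW(R,S,p)$ of words of the form \eqref{eq:word} such that:
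\begin{enumerate}[(i)]
\item no index occurs twice in a block, and no two blocks have two indices in common;
\item $\nu_i\equiv p_i\pmod2$ for all $i\in I$, $\sum\nu_i=\ell$, and $\sum\nu_i^2\le C_0d$;
\item $\cW$ is closed under rearranging the letters within blocks;
\item $|\cW|\ge2^{-o(d)}T$, and hence $|\cW|\ge4^{-d}(2d)^\ell$ for large $d$.
\end{enumerate}
The estimates are uniform in $R$, $S$ and $p$.
\end{lemma}

\begin{proof}
For $\zeta>0$, take independent random variables $\nu_i$, where $\prob(\nu_i=j)$ is proportional to $(2\zeta)^j/j!$ on the integers $j\ge0$ of parity $p_i$. The normalising constant is $\sinh2\zeta$ or $\cosh2\zeta$, so it is at least $\sinh2\zeta$. The mean is $2\zeta\coth2\zeta$ or $2\zeta\tanh2\zeta$. Both means are at most $\rho$ when $\zeta=\tau$, and both exceed $\rho$ when $\zeta=1$. So we can choose $\zeta\in[\tau,1]$ with $\E\sum\nu_i=\rho|I|$.

If $C_0$ is a large absolute constant, then with probability at least $1/2$ we have
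$$
\Bigl|\sum\nu_i-\rho|I|\Bigr|\le d^{2/3},\qquad\sum\nu_i^2\le C_0d,\qquad\max\nu_i\le\log d.
$$
Let $\ell$ be the most likely value of $\sum\nu_i$ on this event. Summing over the vectors $\nu$ in this event with total $\ell$, we get
\begin{equation} \label{eq:profiles}
\sum_\nu\prod_i\frac{2^{\nu_i}}{\nu_i!}\ \ge\ 2^{-o(d)}\bigl(\zeta^{-\rho}\sinh2\zeta\bigr)^d\ \ge\ 2^{-o(d)}\,\kappa^{\rho d}\,2^{-d}.
\end{equation}
The last step holds because the logarithmic derivative of $\zeta^{-\rho}\sinh2\zeta$ is $(2\zeta\coth2\zeta-\rho)/\zeta$, which is non-negative for $\zeta\ge\tau$.

Let $\cW$ consist of all words \eqref{eq:word} that satisfy (i) and have one of these vectors $\nu$. Fix $\nu$, and for each $i$ in turn choose a list of $\nu_i$ blocks to contain it. At most $C_0d$ pairs of blocks already share an earlier index. So a uniformly random list violates (i) with probability at most $\nu_i^2(1/B+2C_0d/B^2)=o(1)$, uniformly in $i$. There are therefore at least $2^{-o(d)}B^\ell/\prod\nu_i!$ choices for the index sets of the blocks.

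Each choice can be signed in $2^\ell$ ways. It can be ordered in $\prod_t|w_t|!\ge(\ell/eB)^\ell$ ways, by $j!\ge(j/e)^j$ and convexity. Together with \eqref{eq:profiles} this gives $|\cW|\ge2^{-o(d)}T$. The last assertion holds because $T=(2d)^{\rho d}\bigl((\sqrt5/e)^\rho/2\bigr)^d$ and $(\sqrt5/e)^\rho>1/2$.
\end{proof}

\begin{lemma} \label{lem:injective}
W.h.p., for every frame and every $\cW(R,S,p)$, each element of $\widetilde G$ is the value of at most $2^{\eta d}$ words of $\cW$.
\end{lemma}

\begin{proof}
For $i\ne j$, the coefficient of $v_i\otimes v_j$ in the value of $w$ is the parity of the number of pairs of positions at which $i$ precedes $j$. Taking $j=s_1,\dots,s_B$ tells us which blocks contain $i$. Two indices share at most one block, so the coefficient of $v_i\otimes v_j$ then gives their order in that block. Thus the value determines the word apart from its signs.

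Fix the unsigned word. Since $x_i^{-1}=x_i^2x_i$, inverting one occurrence of $x_i$ multiplies the value on the left by the conjugate of $x_i^2$ by the preceding prefix. This conjugate depends only on the $V$-coordinate of the prefix, which is not affected by signs. So the set $O$ of inverted occurrences acts through an $\F_2$-linear map into $\widetilde N$. We must show that the kernel of this map has dimension at most $\eta d$.

The element $x_i^2$ has tensor coordinate $v_i\otimes v_i$ and $Y$-coordinate $(a_ib_i,b_ic_i)$. Hence a set $O$ in the kernel contains an even number of occurrences of each index. By \eqref{eq:conj} it also satisfies
\begin{equation} \label{eq:signs}
\sum_i b_i\bigl(a(u_i)c_i+a_ic(u_i)\bigr)=0,
\end{equation}
where $u_i$ is the sum of the $V$-coordinates of the prefixes preceding the occurrences of $i$ in $O$.

Suppose that $i$ occurs in $O$, and that its last occurrence in $O$ is in block $t$. Then $t\ge2$, and $v_{s_{t-1}}$ has coefficient $1$ in $u_i$. So $u_i$ and $v_i$ are linearly independent. Condition on maps $a,c$ satisfying Lemma \ref{lem:generic}(i). Then the coefficient of $b_i$ in \eqref{eq:signs} is non-zero exactly when $i$ occurs in $O$.

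Call the largest index in a non-empty set $O$ its \emph{leader}, and put $J=\lceil2d/C\rceil$. For $J$ sets with distinct leaders, each even on every index, the equations \eqref{eq:signs} form a triangular system in the independent uniform variables $b_i$. They all hold with probability $q^{-J}$. The words have length at most $2d$. A union bound over bases, unsigned words and $J$-tuples of sets therefore gives a probability of at most
$$
2^{d^2+o(d^2)+2dJ-CdJ}=o(1).
$$
So w.h.p.\ the non-zero elements of each kernel have at most $2d/C$ different leaders. An element of the kernel is determined by its restriction to the occurrences of these leaders. By Cauchy--Schwarz and Lemma \ref{lem:words}(ii), there are at most $\sqrt{(2d/C)\,C_0d}\le\eta d$ such occurrences.
\end{proof}

\medskip\noindent\textbf{Exceptional characters.}
A \emph{segment} is a word of length $n$ with distinct indices. For a segment $g$ and a permutation $\pi$ of its positions, let $g^\pi$ be the rearranged word. Given a frame, define
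$$
\sigma(\psi):=\E\,\psi(g^\pi g^{-1}),
$$
where $g$ is a uniformly random segment and $\pi$ is a uniformly random non-identity permutation. Put $\varepsilon=1/n!$, and call $\psi$ \emph{exceptional} if $\sigma(\psi)>\varepsilon$. A badly chosen frame can have non-trivial exceptional characters. The next two lemmas show that a few short commutators take care of all of them.

\begin{lemma} \label{lem:middle}
W.h.p., for every frame, the vectors $\lambda$ with $\sigma(\psi_{\lambda,0})\ge\varepsilon^2/2$ span an $\F_2$-space of dimension less than $2\lceil\sqrt d\rceil$.
\end{lemma}

\begin{proof}
Put $s=\lceil\sqrt d\rceil$ and $\delta=\varepsilon^2/4$. Suppose that the conclusion fails for some frame. Then there are $s$ such vectors $\lambda^{(1)},\dots,\lambda^{(s)}$ whose first coordinates are distinct, or whose second coordinates are distinct. The formula \eqref{eq:M} is symmetric in $(\lambda_1,a)$ and $(\lambda_2,c)$, so it is enough to treat the first case. We extract a small certificate of this failure, and then rule out all certificates.

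The sign $\psi_{\lambda,0}(g^\pi g^{-1})$ is the product of $M_\lambda(i,j)$ over the pairs of indices whose order is reversed by $\pi$. Average this over the $s$ vectors. We can fix $\pi$, a reversed pair of positions, and the letters in the other $n-2$ positions, so that the conditional mean is still at least $2\delta$. This gives signs $\alpha_u(i),\alpha'_u(j)\in\{\pm1\}$ such that
$$
\Theta_{ij}:=\frac1s\sum_{u=1}^s\alpha_u(i)\,\alpha'_u(j)\,M_{\lambda^{(u)}}(i,j)
$$
has mean at least $2\delta$ over ordered pairs of distinct remaining indices. Call a pair \emph{heavy} if $\Theta_{ij}\ge\delta$. At least a fraction $\delta$ of the pairs are heavy. By averaging, there are disjoint index sets $I_0,J_0$ of size $h_0=\lfloor d/\sqrt{\log d}\rfloor$ with at least $\delta h_0^2$ heavy pairs in $I_0\times J_0$.

Among subsets $I_1\subset I_0$, $J_1\subset J_0$ of a common size $h\ge1$, choose those that maximise $|\Gamma|/h^{7/4}$, where $\Gamma$ is the set of heavy pairs in $I_1\times J_1$. Then
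\begin{equation} \label{eq:dense}
|\Gamma|\ge\delta h^2,\qquad\delta^4h_0\le h\le h_0.
\end{equation}
Any set of at most $h/4$ rows and at most $h/4$ columns can be covered by eight squares of side $\lceil h/4\rceil$. By maximality, these contain at most $8(\lceil h/4\rceil/h)^{7/4}|\Gamma|\le\frac34|\Gamma|$ pairs of $\Gamma$. Hence
\begin{equation} \label{eq:robust}
\text{deleting at most $h/4$ rows and $h/4$ columns leaves at least $|\Gamma|/4$ pairs.}
\end{equation}

A certificate of size $h$ consists of the vectors $\lambda^{(u)}$, the $2h$ independent vectors $v_i$ with $i\in I_1\cup J_1$, the signs on these indices, and a set $\Gamma$ satisfying \eqref{eq:dense} and \eqref{eq:robust}. There are at most $2^{2ks+2dh+2sh+h^2}=2^{(2+o(1))dh}$ of them. For a fixed certificate, the values $a_i,b_i,c_i$ are independent and uniform in $\F_q$, and
$$
\prob(\text{all pairs of $\Gamma$ are heavy})\le\delta^{-2h^2}\,\E\prod_{(i,j)\in\Gamma}\Theta_{ij}^2.
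$$

Expand the product by choosing an independent uniform pair $(u,u')$ for each $(i,j)\in\Gamma$. Set $A_{ij}=\lambda_1^{(u)}+\lambda_1^{(u')}$ on $\Gamma$, and $A_{ij}=0$ elsewhere in $I_1\times J_1$. The corresponding term depends on the variables $a_i$, $i\in I_1$, only through the factor $\chi(\sum A_{ij}a_ib_j)$. Averaging over these variables and then over the $b_j$, we see that its expectation has absolute value at most $q^{-\rank A}$, with the rank taken over $\F_q$.

The entries of $A$ are independent, and those in $\Gamma$ take no value with probability greater than $1/s$. If $\rank A\le h/4$, then the rows and columns of a maximal non-singular submatrix determine all the other entries. There are at most $4^h$ choices for these rows and columns. So \eqref{eq:robust} gives $\prob(\rank A\le h/4)\le4^hs^{-|\Gamma|/4}$.

The certificate therefore occurs with probability at most
$$
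\delta^{-2h^2}\bigl(2^{-kh/4}+4^hs^{-\delta h^2/4}\bigr)\le2^{-(3-o(1))dh}.
$$
Here we used $k\ge12d$, $h=o(d)$ and $h\log s/d\to\infty$. Summing over certificates and over $h$ proves the lemma.
\end{proof}

\begin{lemma} \label{lem:exceptional}
W.h.p., every frame has a list $\cU$ of $O(\sqrt d)$ short commutators with the following property. If $\psi\ne1$ is trivial on $\cU$, then no conjugate of $\psi$ is exceptional.
\end{lemma}

\begin{proof}
Fix a frame and a character $\psi_{\lambda,\mu}$ with $\mu\ne0$. Condition on $a,b,c$ and $L|_{\F_q}$. Then $\sigma(\psi_{\lambda,\mu})$ is a function of the $\binom d2$ independent uniform bits $\mu\cdot L(v_i\otimes v_j+v_j\otimes v_i)$. Its mean is zero, because $\pi$ reverses at least one pair. Changing one bit changes it by $O(d^{-2})$. By the bounded differences inequality \citep{mcdiarmid1989method}, the character is exceptional with probability at most $e^{-c_1d^2}$, where $c_1=c_1(n)>0$.

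These events are conditionally independent for characters with linearly independent $\mu$. There are $2^{O(d^2)}$ frames and $2^{o(d^2)}$ characters. So w.h.p., for every frame, the vectors $\mu$ of the exceptional characters span a space $\Omega$ of dimension $O(1)$.

Let $\Lambda$ be the space in Lemma \ref{lem:middle}. Suppose that $\psi_1,\dots,\psi_h$ are exceptional, have the same $\mu$, and have vectors $\lambda$ in different cosets of $\Lambda$. By Cauchy--Schwarz,
$$
(h\varepsilon)^2\le\Bigl(\sum_i\sigma(\psi_i)\Bigr)^2\le\sum_{i,j}\sigma(\psi_i\psi_j)\le h+h^2\varepsilon^2/2,
$$
so $h\le2/\varepsilon^2$. The exceptional characters therefore generate a group $\Psi$ of rank at most $\dim\Lambda+2|\Omega|/\varepsilon^2=O(\sqrt d)$.

By Lemma \ref{lem:generic}(ii), we can choose $O(\sqrt d)$ short commutators so that no non-trivial member of $\Psi$ is trivial on all of them. We can choose $O(1)$ more, lying in $[N,G]$, so that any $\mu\in\Omega$ vanishing on these vanishes on $[N,G]$. Let $\cU$ be the combined list.

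Suppose that $\psi_{\lambda,\mu}$ is trivial on $\cU$ and has an exceptional conjugate. Then $\mu\in\Omega$, so $\mu$ vanishes on $[N,G]$ and $\psi_{\lambda,\mu}$ is invariant under conjugation. Hence it lies in $\Psi$, and so it is trivial.
\end{proof}

\medskip\noindent\textbf{Stage 1: covering almost everything.}
A \emph{plan} consists of a frame, a list $\cU$ of at most $B$ short commutators, and a triple $(R,S,p)$ as above, where no index of $R$ appears in $\cU$. We treat the members of $\cU$ as formal words, so the set of plans is not random. There are at most $2^{d(d+2k)+O(d)}$ plans. A plan is \emph{good} if $\cU$ has the property in Lemma \ref{lem:exceptional}.

Given a plan, let $\xi\in\widetilde G$ be the product of a uniformly random subset of $\cU$, followed by an independent uniformly random word of $\cW(R,S,p)$. Its $V$-coordinate is always $v_*=\sum_{i\in I}p_iv_i+\sum_{i\in S}v_i$. Put $g_*=(v_*,0,0)$ and write $\xi g_*^{-1}=(0,\xi_Y,\xi_Z)$. For a fixed plan, the law of $(\xi_Y,\xi_Z)$ depends on $a,b,c$ but not on $L$. Let $\mathcal A\subset Ng_*$ be the set of images in $G$ of the possible values of $\xi$. Every element of $\mathcal A$ has length at most $\rho d+O(d^{2/3})$.

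\begin{lemma} \label{lem:bias}
For large $d$, every good plan and every character $\psi\ne1$ of $N$,
$$
\bigl|\E_\xi\,\psi(\xi_Y,L\xi_Z)\bigr|\le\theta:=2^{-2k-K-d}.
$$
\end{lemma}

\begin{proof}
If $\psi$ is non-trivial on a member of $\cU$, the expectation is zero. Otherwise no conjugate of $\psi$ is exceptional, and we must bound the average of $\psi(wg_*^{-1})$ over $w\in\cW$. For a character $\psi'$ and a segment $g$, put
$$
\gamma(\psi',g)=\Bigl|\frac1{n!}\sum_\pi\psi'(g^\pi g^{-1})\Bigr|.
$$
Expanding the square gives $\E_g\gamma(\psi',g)^2=\varepsilon+(1-\varepsilon)\sigma(\psi')$. Hence $\E_g\gamma(\psi',g)\le(2/n!)^{1/2}$ for every conjugate $\psi'$ of $\psi$.

Cut each block of $w$ into consecutive segments and a remainder of fewer than $n$ letters. The block lengths and the remainders form the \emph{skeleton} of $w$. There are $2^{o(d)}$ skeletons. Fix one, and let the segments be $g_1,\dots,g_J$. Then $d/n\le J\le\ell/n$.

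Rearranging each $g_j$ by a permutation $\pi_j$ multiplies the value of $w$ on the left by
$$
\prod_jP_j\,\bigl(g_j^{\pi_j}g_j^{-1}\bigr)\,P_j^{-1},
$$
where $P_j$ is the prefix of $w$ before $g_j$. These rearrangements preserve $\cW$ and the skeleton. Averaging over them, we find that the words with this skeleton satisfy
$$
\Bigl|\sum_w\psi(wg_*^{-1})\Bigr|\le\sum_w\prod_{j=1}^J\gamma(\psi_j,g_j),
$$
where $\psi_j$ is a conjugate of $\psi$ determined by the skeleton and $g_1,\dots,g_{j-1}$.

Extend the last sum to all $J$-tuples of segments, and sum over $g_J,g_{J-1},\dots,g_1$ in that order. The result is at most $(2d)^{nJ}(2/n!)^{J/2}$. By Lemma \ref{lem:words}(iv), the average over $\cW$ has absolute value at most $2^{o(d)}4^d(2/n!)^{d/(2n)}$. This is at most $\theta$ by \eqref{eq:n}.
\end{proof}

The next lemma strengthens the second moment argument of the leftover hash lemma \citep{impagliazzo1989pseudo}. When no Fourier coefficient is large, the failure probability can be raised to the power $K$.

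\begin{lemma} \label{lem:hash}
Let $t>0$, and let $\omega$ be a random element of $\widetilde Z$ that takes no value with probability greater than $2^{-m-2t}$. For a linear map $L:\widetilde Z\to Z$, put $\beta(\mu)=\E_\omega(-1)^{\mu\cdot L\omega}$. If $L$ is uniformly random, then the probability that both of the following hold is at most $2^{-tK}$:
\begin{enumerate}[(i)]
\item $\beta(\mu)^2\le2^{-K-t}$ for all $\mu\ne0$;
\item the support of $L\omega$ misses more than a fraction $2^{1-t}$ of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $\prod_i\beta(\mu_i)^2$ over all ordered linearly independent $K$-tuples $(\mu_1,\dots,\mu_K)$. For each tuple, the functionals $\mu_i\cdot L$ are independent and uniform. The mean of $\beta(\mu_i)^2$ is the collision probability of $\omega$, which is at most $2^{-m-2t}$. Hence $\E_L\Sigma\le2^{-2tK}$.

By Parseval's identity, (ii) implies that $\sum_{\mu\ne0}\beta(\mu)^2>2^{1-t}$. By (i), the span of fewer than $K$ vectors contributes at most $2^{-t}$ to this sum. Choosing the $\mu_i$ one at a time therefore gives $\Sigma\ge2^{-tK}$. Markov's inequality finishes the proof.
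\end{proof}

Take $t=\eta d$ and condition on $a,b,c$. For each plan and each $y\in Y$, consider the law of $\xi_Z$ given $\xi_Y=y$. Whenever this law is defined and satisfies the hypothesis of Lemma \ref{lem:hash}, apply the lemma to it. There are at most $2^{3kd}$ pairs of a plan and a point $y$, while $2^{-tK}\le2^{-4kd}$. So w.h.p.\ there is no such pair for which both (i) and (ii) hold.

Now take a good plan. Fourier inversion on $Y$ and Lemma \ref{lem:bias} give, for every $y$ and every $\mu\ne0$,
$$
\prob(\xi_Y=y)\ge q^{-2}-\theta\ge\tfrac12q^{-2},\qquad
\bigl|\E\bigl[(-1)^{\mu\cdot L\xi_Z}\mid\xi_Y=y\bigr]\bigr|\le2q^2\theta.
$$
Since $(2q^2\theta)^2\le2^{-K-t}$, condition (i) holds. By Lemmas \ref{lem:words} and \ref{lem:injective} and the choice of $m$, no value of $\xi_Z$ has conditional probability greater than
$$
\frac{2q^2\,2^{\eta d}}{|\cW|}\le2^{-m-3\eta d+o(d)}\le2^{-m-2t}.
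$$
So the hypothesis of Lemma \ref{lem:hash} holds, and (ii) must fail. We have shown that w.h.p.\ every good plan satisfies
\begin{equation} \label{eq:almost}
|Zg\setminus\mathcal A|\le2^{1-\eta d}\,|Z|\qquad\text{for every }g\in Ng_*.
\end{equation}

\medskip\noindent\textbf{Stage 2: one step with the reserved generators.}
Fix any plan and any $g\in Ng_*$. Condition on $a,b,c$, on $L|_{\F_q}$, and on $L(v_i\otimes v_j)$ for all $i,j\notin R$. No index of $R$ occurs in $\xi$, so this determines $\mathcal A$ and whether \eqref{eq:almost} holds.

Consider the elements $[x_i,x_j]g$ with $i<j$ in $R$. They lie in known cosets of $Z$ inside $Ng_*$. They are independent and uniform in these cosets, because the vectors $L(v_i\otimes v_j+v_j\otimes v_i)$ have not been exposed. Hence
$$
\prob\bigl(\text{\eqref{eq:almost} holds and no $[x_i,x_j]g$ lies in $\mathcal A$}\bigr)\le2^{(1-\eta d)\binom B2}\le2^{-\eta d^{7/3}/3}.
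$$
There are only $2^{O(d^2)}$ plans and elements $g$. So w.h.p., for every good plan, every element of $Ng_*$ is a commutator of length $4$ times an element of $\mathcal A$.

\medskip\noindent\textbf{Conclusion.}
Fix $a,b,c,L$ for which all the events above hold. Given a frame, take $\cU$ from Lemma \ref{lem:exceptional}, and choose $R$ and $S$ with $R$ avoiding the indices in $\cU$. Every $p$ then gives a good plan. Any element of $G$ can be moved into one of the corresponding cosets $Ng_*$ by multiplying it by at most $2B$ generators. Hence $G$ has diameter at most $\rho d+O(d^{2/3})$ with respect to every frame.

An arbitrary generating set contains elements $x_1z_1,\dots,x_dz_d$, where $(x_i)$ is a frame and $z_i\in Z$. Replacing $x_i$ by $x_iz_i$ multiplies the value of a word by the product of those $z_i$ whose index occurs an odd number of times. This factor depends only on the coset of $N$ containing the value. So every coset is still covered by words of the same lengths, and
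$$
\diam(G)\le\rho d+O(d^{2/3}),\qquad|G|=2^{d+2k+m}\ge\Bigl(\frac{\kappa\rho d}{e}\Bigr)^{\rho d}2^{-4\eta d-1}.
$$
Given a large $r$, take $d=\lfloor(r-r^{3/4})/\rho\rfloor$. Then $\diam(G)\le r$ and $|G|\ge r!\,\kappa^r\,2^{-4\eta r-o(r)}$. The exponent of $G$ is exactly $4$, since $G$ is not abelian. As $\eta$ was arbitrary, Theorem \ref{thm:main} follows. \qed

\subsection{Theorems \ref{thm:inverse} and \ref{thm:explicit}}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Let $r=D(x)$, so that $F(r-1)<x\le F(r)$. Theorem \ref{thm:main} and Stirling's formula give
$$
\log x=r\bigl(\log r+\log(\kappa/e)+o(1)\bigr).
$$
Taking logarithms shows first that $\log r\sim\log\log x$, and then that $\log r=\log\log x-\log\log\log x+o(1)$. Substituting this into the bracket proves the theorem.
\end{proof}

The last proof reads a word as an Euler trail, as in the length formula for free solvable groups \citep{droms1993length,myasnikov2010word}. In characteristic two, the edges of the trail can be crossed in either direction.

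\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Write $H=\F_q^\times$ and $(u,h)(u',h')=(u+hu',hh')$. Let $X$ generate $G$. Choose $X_0\subset X$ of size at most $s$ whose image generates $H$, and let $W=\langle X_0\rangle\cap\F_q^d$. This is an $\F_q$-subspace, so it is normal in $G$. It lies in the span of the vector parts of $X_0$, so its $\F_2$-dimension is at most $s^2$. By Schreier's lemma it is generated by words of length at most $2q$. Every element of $W$ therefore has length at most $2qs^2$.

It remains to show that $G/W=\F_q^{d'}\rtimes H$ has diameter at most $d+2q$ with respect to $X$. The image of $\langle X_0\rangle$ is a cyclic complement to $\F_q^{d'}$. As an affine map, a generator of this complement has a fixed point. So after conjugating by a translation, we may assume that the elements of $X_0$ have zero vector part. Choose elements $x_i=(e_i,h_i)$ of $X$ whose vector parts form a basis of $\F_q^{d'}$.

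Right multiplication by $x_i$ moves the $H$-coordinate from $h$ to $hh_i$ and adds $he_i$ to the vector part. Right multiplication by $x_i^{-1}$ moves it from $hh_i$ to $h$, and adds the same vector because the characteristic is two.

Let the target be $(\sum\alpha_ie_i,h)$. Form a multigraph on $H$, allowing loops, with an edge $\{\alpha_i,\alpha_ih_i\}$ for each $\alpha_i\ne0$. Add each edge of a spanning tree of the Cayley graph of $(H,X_0)$ once or twice, so that the vertices of odd degree are exactly $1$ and $h$, or so that there are none if $h=1$. These multiplicities can be chosen by working inwards from the leaves. The multigraph is connected, so it has an Euler trail from $1$ to $h$. This trail spells a word for the target, of length at most $d+2q$.

Finally, if $q$ has order $d/\log^4d$, then $\diam(G)\le(1+o(1))d$ and $\log|G|\sim d\log d$. Together with Theorem \ref{thm:Bay}(i), this gives the last assertion.
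\end{proof}

\end{document}
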